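# Sharp Linear Lifetime of Bardeen de-Sitter Thin-Shell Wormholes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study symmetric Bardeen de-Sitter thin-shell wormholes under all linear perturbations of the metric, the nonlinear electromagnetic field and the fluid at the throat. Radial stability is not sufficient, since a growing dipole mode is always present. Nevertheless, the wormhole can be made arbitrarily long-lived with a subluminal sound speed. Let the throat lie outside a degenerate horizon of radius $r_h$, at redshift factor $\varepsilon\ll1$. If the squared sound speed exceeds an explicit threshold, which is always below $11/18$, no perturbation grows faster than a rate of order $\varepsilon^{3/2}/r_h$, uniformly in the multipole number. The wormhole then survives for a number of light crossings of order $\varepsilon^{-1/2}$. The exponent, its coefficient and the threshold are all sharp.

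## I. Introduction

The bridge of Einstein and Rosen [1] cannot be crossed, and Morris and Thorne showed that a traversable wormhole requires exotic matter [2]. Visser confined this matter to a thin shell [3] governed by Israel's junction conditions [4]. Poisson and Visser then expressed the radial stability of the throat as a condition on the squared sound speed $\vartheta=dp/d\sigma$ [5]. Their method was extended to a cosmological constant [6], to electric charge, which permits radial stability with $0<\vartheta\le1$ [7], to general spherical metrics [8] and to throats at an extremal horizon [9]. It remains the standard test [10].

Bardeen's regular black hole [11] is a magnetic monopole of nonlinear electrodynamics [12] and has a de-Sitter version (BdS) [13]. Moreno and Sarbach derived its perturbation equations and proved the stability of the asymptotically flat exterior [14]; see also [15]. Its core is unstable [16], but cutting and pasting can remove the core. Alshal constructed the BdS thin-shell wormhole and examined its radial stability [17].

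Much less is known without spherical symmetry. Yang, Bonga and Pen found short-wavelength warping instabilities of shells whose pressure and density have the same sign [18]. Pitre, Schneider and Poisson found growing modes of an ordinary shell at every multipole they sampled [19]. Andrade, Kelly, Marolf and Santos found instabilities outside a spherical wall with fixed induced metric [20]. We know of no published bound on the growth of general perturbations of a BdS wormhole.

In this letter we obtain such a bound and show that it is optimal. Our throats are long, as in the black hole mimickers of Ref. [21]. The instability that remains is a negative-energy wave coupled to radiation, as in the ergoregion instability [22], and a long throat makes the coupling weak.

In section (**II**) we construct the wormhole and linearize its junction conditions. In section (**III**) we give an exact stability criterion for mirror-even perturbations, exhibit the growing dipole mode, and prove the lifetime theorem. In section (**IV**) we discuss the results.

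## II. Cut-and-Paste Construction and the Perturbed Junction Conditions

### A. The static wormhole

For $M,\mu,\Lambda>0$ the action is

$$
\int d^4x\sqrt{-g}\left[\frac{R-2\Lambda}{16\pi}-\frac{\mathcal L}{4\pi}\right],\qquad 
\mathcal L=\frac{3M}{\mu^3}\left(\frac{\sqrt{2\mu^2\mathcal F}}{1+\sqrt{2\mu^2\mathcal F}}\right)^{5/2},\tag{1}
$$

where $\mathcal F$ is a quarter of the square of the field tensor $F$. With $\hat g$ the unit sphere metric, the solution of magnetic charge $\mu$ is

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\hat g,\qquad f=1-\frac{2Mr^2}{(r^2+\mu^2)^{3/2}}-\frac{\Lambda r^2}{3}.\tag{2}
$$

We glue two copies of the static region $a\le r<r_c$ at $r=a$, where $r_c$ is a nondegenerate cosmological horizon. The magnetic flux passes through the throat. The shell is a barotropic perfect fluid with no electromagnetic coupling.

Let $\mathcal K^i_j$ be the extrinsic curvature of either side, with the normal pointing away from the shell. Then

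$$
\sigma=-\frac{\mathcal K^\theta_\theta}{2\pi}=-\frac{\sqrt f}{2\pi a},\qquad 
p=\frac{\mathcal K^t_t+\mathcal K^\theta_\theta}{4\pi}=\frac{af'+2f}{8\pi a\sqrt f}.\tag{3}
$$

Thus $\sigma+p$ has the sign of

$$D=rf'-2f=\frac{6Mr^4}{(r^2+\mu^2)^{5/2}}-2 .$$

Frequencies refer to the time $t$. A *growing mode* is a finite-energy solution proportional to $e^{-i\omega t}$ with $\operatorname{Im}\omega>0$.

Spherical perturbations consist of stationary changes of the parameters and of one throat mode, whose frequency is [5, 8]

$$
\omega_r^2=\frac f2\left[f''-\frac{f'^2}{2f}+(1+2\vartheta)\frac{D}{a^2}\right].\tag{4}
$$

Ref. [17] has $(f'/f)^2/2$ in place of $f'^2/2f$. The form (4) is confirmed independently below.

### B. Bulk perturbations

For a spherical harmonic $Y$ of degree $\ell\ge1$, put $L=\ell(\ell+1)$, $\lambda=L-2$, and

$$
\begin{gathered}
\nu^2=\frac{30M\mu^2r^4}{(r^2+\mu^2)^{7/2}}=2-2f+r^2f'',\qquad 
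\kappa=-\frac{r\nu'}{\nu}=\frac{3r^2-4\mu^2}{2(r^2+\mu^2)},\\
h=L+D,\qquad b=(rh)'=\lambda+\nu^2,\qquad c=L-2f-rf' .
\end{gathered}\tag{5}
$$

The functions $h$, $b$ and $c$ all exceed $\lambda$. For $c$, note that $f=1-2m/r$ with $m$ positive and increasing, and that $c=\lambda+2m/r+2m'$.

A polar perturbation in Regge–Wheeler gauge has the form

$$
\delta g=\left(fH_0\,dt^2+2H_1\,dt\,dr+\frac{H_0}{f}dr^2+r^2K\hat g\right)Y,\qquad 
\delta F=\mathcal L_{\psi\hat\nabla Y}F,\tag{6}
$$

where the last expression is a Lie derivative. We use the reduction of Ref. [14], Eqs. (34), (37), (40), (43) and (44), carried to the magnetic solution by the duality stated there, with $\Lambda$ included in the Lagrangian. It introduces a potential $\zeta$. With $\Sigma=\zeta'-\nu^2\psi$, and $\nabla$ the derivative of the $(t,r)$ metric, the field equations are

$$
\begin{aligned}
&H_0'+f'H_0/f-\partial_tH_1/f-K'=\nu^2\psi', &&\text{(7a)}\\
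&H_0=\Sigma+rK',\qquad fH_1=\partial_t(\zeta+rK), &&\text{(7b)}\\
&2rf\Sigma+L\zeta+rhK=0, &&\text{(7c)}\\
&r\nabla^2\zeta+2f\zeta'+bK+(c+2\kappa f)\nu^2\psi=0, &&\text{(7d)}\\
&\nabla\cdot(\nu^2r^2\nabla\psi)=\kappa\nu^2(L\psi+K). &&\text{(7e)}
\end{aligned}
$$

Eq. (7a) is a consequence of the others. Define $u=(\alpha,\beta)$ and $w$ by

$$
\zeta=rh\alpha,\qquad \psi=\alpha+\beta,\qquad w=\lambda\alpha-\nu^2\beta .\tag{8}
$$

Then $\Sigma=rh\alpha'+w$. Eliminating $K$ gives the master equations, which are Eq. (47) of [14]:

$$
\nabla\cdot(r^2\nabla\alpha)=Aw-B\beta,\qquad
\nabla\cdot(\nu^2r^2\nabla\beta)=\kappa L\nu^2\beta-Bw-\nu^2(Aw-B\beta),\tag{9}
$$

with $A=c/h+2fb/h^2$ and $B=2\kappa f\nu^2/h$. They derive from the potential

$$
\begin{aligned}
\mathcal U&=Aw^2-2Bw\beta+\kappa L\nu^2\beta^2\\
&=\Big(\frac ch+\frac{2f\lambda}{h^2}\Big)w^2+2f\nu^2\Big(\frac wh-\kappa\beta\Big)^2+\kappa\nu^2(L-2\kappa f)\beta^2 .
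\end{aligned}\tag{10}
$$

This is positive wherever $\kappa>0$, that is, for $r>2\mu/\sqrt3$. For $\ell\geq2$ use the second line and $2\kappa f<3$. For $\ell=1$ the first line equals $(A\nu^2+2B+2\kappa)\nu^2\beta^2$.

Let $dx=dr/f$ and $G=r^2\operatorname{diag}(\lambda,\nu^2)$. The bulk energy satisfies

$$
E_b=\frac12\int\left(u_t\cdot Gu_t+u_x\cdot Gu_x+f\,\mathcal U\right)dx,\qquad \frac{dE_b}{dt}=-u_t\cdot Gu_x\big|_{r=a}.\tag{11}
$$

To recover the metric, differentiate (7c), eliminate $(f\zeta')'$ with (7d), and use (7b). The result is

$$
\begin{gathered}
K=-L\alpha-\frac{2f\Sigma}{h},\qquad fH_1=r\,\partial_t\Big(D\alpha-\frac{2f\Sigma}{h}\Big),\\
hH_0=\Big(rf'-\frac{2fb}{h}\Big)\Sigma-Lw-\frac{2r^2h}{f}\alpha_{tt}+2rf\nu^2\psi' .
\end{gathered}\tag{12}
$$

For $\ell=1$ there is a residual gauge freedom $\alpha\to\alpha+\eta$, $\beta\to\beta$, with $\nabla\cdot(r^2\nabla\eta)=0$. It moves points by $\eta\hat\nabla Y$ along the spheres and by $-r^2f\eta'Y$ radially. Either of these displacements can be prescribed at $r=a$. Only $\beta$ enters (11), and $\alpha$ is recovered afterwards from the first of Eqs. (9).

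### C. Conditions at the throat

The junction conditions are as follows.

- The pullbacks of $g$ and $F$ from the two sides agree.
- The sum of the two extrinsic curvatures gives the fluid stress.
- The outward normal components of $\mathcal L_{\mathcal F}F$ sum to zero.

Exchanging the two sides is a symmetry. Every perturbation therefore splits into a mirror-odd and a mirror-even part.

**Mirror-odd polar perturbations.** Both sums are automatically unperturbed, and so is the fluid. The pullbacks of $g$ and $F$ must also be unperturbed.

The angular displacement of the shell vanishes, by the trace-free angular part of the induced metric if $\ell\ge2$ and by choice of gauge if $\ell=1$. The time-angle component then removes the time displacement. For a radial displacement $Y\delta r$, the remaining conditions are

$$\psi=0,\qquad K+2\,\delta r/a=0,\qquad fH_0=f'\delta r .$$

Hence $H_0+af'K/2f=0$ and $w=b\alpha$. Insert (12) and put

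$$q=a\sqrt b\,\alpha,\qquad J=\frac a{\sqrt b}(\lambda\alpha_x-\nu^2\beta_x)\qquad\text{at } r=a .$$

The conditions become

$$
\beta=-\alpha,\qquad J=-\mathcal M\,(q_{tt}+\Omega^2q),\tag{13}
$$

$$
\mathcal M=\frac{ah}{fb}>0,\qquad \Omega^2=\frac1{a^2}\left(\frac{af'L}{4}+\frac{fLb}{2h}+\frac{f^2b^2}{h^2}\right).\tag{14}
$$

At large $\ell$, $\Omega^2\simeq-f(p/\sigma)L/a^2$. This is the warping wave of Ref. [18].

With $E_s=\tfrac12\mathcal M(q_t^2+\Omega^2q^2)$ we have $dE_b/dt=dE_s/dt=-q_tJ$. The conserved quantity is thus $E_b-E_s$: the warping wave has negative energy.

**Mirror-even polar perturbations** ($D(a)\neq0$). The pullbacks now agree automatically. The shell stays at $r=a$, by isotropy of the stress if $\ell\ge2$ and by choice of gauge if $\ell=1$. The electromagnetic condition is $\psi'=0$. The component $\mathcal K_{t\theta}$ defines the fluid velocity, and the Codazzi equation implies the fluid equations. From (6),

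$$
\delta\mathcal K^\theta_\theta=-\frac{\sqrt f}{2a}\Sigma Y,\qquad
\delta\mathcal K^t_t=\frac{\sqrt f}2\Big(\frac{2\partial_tH_1}{f}-H_0'-\frac{f'H_0}{2f}\Big)Y .
$$

By (3) and (7a), the amplitudes of the density and pressure obey

$$4\pi\,\delta\sigma=\sqrt f\,\Sigma/a,\qquad 4\pi\sqrt f\,\delta p=\tfrac12\partial_tH_1+DH_0/4a .$$

When (12) is inserted in $\delta p=\vartheta\,\delta\sigma$, the terms in $\alpha_{tt}$ cancel. At $r=a$ we obtain

$$
a\alpha'=-a\beta'=\frac{\Sigma-w}{h},\qquad a^2\Sigma_{tt}+Q\Sigma+\frac{DL}{4}w=0,\tag{15}
$$

$$
Q=\vartheta fh-\frac D4\Big(af'-\frac{2fb}{h}\Big).\tag{16}
$$

As a check, setting $L=0$ gives $Q/a^2=\omega_r^2$, which is Eq. (4).

**Axial perturbations.** For $\ell\ge2$, Eqs. (20)–(26) of [14] describe these by two amplitudes $X_1$ and $X_2$. The time-angle and radius-angle components of the metric are proportional to $\partial_xX_1$ and $\partial_tX_1$ respectively. The amplitude $X_2$ gives the potential of the dual of $\mathcal L_{\mathcal F}F$. The energy is positive, and its flux through $r=a$ is a linear combination of the products $\partial_tX_i\,\partial_xX_i$.

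In the mirror-odd sector, fixing the pullbacks gives $\partial_xX_1=\partial_xX_2=0$. In the mirror-even sector, isotropy of the stress and the electromagnetic condition give $\partial_tX_1=X_2=0$. The flux vanishes in both cases, so the axial energy is conserved. For $\ell=1$ the same holds for $X_2$ alone, by Eq. (27) of [14], after subtracting a stationary rotation.

## III. Linearized Stability Analysis

### A. Mirror-even perturbations

Eqs. (11) and (15) show that

$$
E_+=E_b+\frac{af}{h}\left[\frac{2}{DL}\left(a^2\Sigma_t^2+Q\Sigma^2\right)+w\Sigma-\frac{w^2}{2}\right]_{r=a}\tag{17}
$$

is conserved. Define

$$
\begin{gathered}
Z_\ell=\inf_{w(a)=1}\int_a^{r_c}\left(f\,u'\cdot Gu'+\mathcal U\right)dr,\\
\vartheta_\ell=\frac{D}{4fh}\left[af'-\frac{2fb}{h}+\frac{afL}{hZ_\ell-af}\right]_{r=a},
\end{gathered}\tag{18}
$$

and set $\vartheta_\ell=\infty$ if $hZ_\ell\le af$.

**Proposition 1.** *Let $\sigma+p>0$ and $a>2\mu/\sqrt3$. If $\vartheta>\vartheta_\ell$, then $E_+$ is positive definite in the multipole $\ell$. If $\vartheta<\vartheta_\ell$, that multipole contains a growing mirror-even mode.*

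*Proof.* The kinetic part of (17) is positive because $D>0$. If $Q\le0$, the potential part takes negative values. If $Q>0$, minimize it over $\Sigma$ and over $u$ at fixed $w(a)$. The result is

$$\frac12\left[Z_\ell-\frac{af}{h}\Big(1+\frac{DL}{4Q}\Big)\right]w(a)^2,$$

which changes sign at $\vartheta=\vartheta_\ell$.

Give the pairs $(u,\Sigma(a))$ the Hilbert norm defined by the kinetic energy. The potential energy is a closed semibounded form whose eigenvalue equations are (9) and (15). It differs from a nonnegative form by a form of rank two, so its negative spectrum consists of eigenvalues. A negative value of the form therefore gives a mode with $\omega^2<0$. ∎

### B. The dipole

For $\ell=1$, the function $\Phi=\nu r\beta$ at $z=\omega^2$ satisfies

$$
-\Phi_{xx}+V\Phi=z\Phi,\qquad V=\frac{(\nu r)_{xx}}{\nu r}+\frac f{r^2}\left(A\nu^2+2B+2\kappa\right).\tag{19}
$$

The potential decays exponentially as $x\to\infty$. Let $\Phi_z\sim e^{i\sqrt z\,x}$ be the outgoing solution, with $\operatorname{Im}\sqrt z\ge0$. Eq. (13) becomes

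$$
\left[\frac{\partial_x\Phi_z}{\Phi_z}-\frac{(\nu r)_x}{\nu r}\right]_{r=a}=\mathcal M\,(z-\Omega^2).\tag{20}
$$

**Proposition 2.** *Every wormhole of section (II) has a growing mirror-odd dipole mode, for every $\vartheta$.*

*Proof.* Write (20) as $z=\mathsf g(z)$, where $\mathsf g-\Omega^2$ is the left side divided by $\mathcal M$. Green's identity gives

$$\frac{\operatorname{Im}\mathsf g(z)}{\operatorname{Im}z}=\frac{\int|\Phi_z|^2dx}{\mathcal M\,|\Phi_z|^2_{r=a}} .$$

So $\mathsf g$ maps the upper half-plane to itself. A fixed point there is a growing mode.

If there is none, the Denjoy–Wolff theorem [23] gives a boundary fixed point $z_*$. Along vertical approach the ratio above has a limit at most $1$ if $z_*$ is finite, and at least $1$ if $z_*=\infty$.

The case $z_*=\infty$ is excluded because $\mathsf g(iy)=O(\sqrt y)$. The case $z_*\ge0$ is excluded because $\Phi_{z_*}$ is not square integrable, so the ratio diverges by Fatou's lemma. Hence $z_*<0$, and (20) holds there by continuity. This is again a growing mode. ∎

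No radially stable BdS wormhole is therefore stable in the strict sense. What can be asked for is a small growth rate.

### C. The lifetime theorem

Consider the BdS metrics with a degenerate black hole horizon at $r_h$, and use units with $r_h=1$. They are given by

$$
\mu^2=\frac{1+k^2}{4-k^2},\qquad M=\frac13\Big(\frac5{4-k^2}\Big)^{5/2},\qquad \Lambda=\frac{2-3k^2}{4-k^2},\tag{21}
$$

with $k>0$ and $k^2<2/3$. At $r=1$,

$$f=f'=0,\qquad f''=2k^2,\qquad \nu^2=2(1+k^2),\qquad \kappa=(8-7k^2)/10>0 .$$

Since $(f/r^2)'=D/r^3$ changes sign once for $r>1$, $f$ is positive up to a simple zero $r_c$. We place the throat just outside $r=1$ and put $\varepsilon=\sqrt{f(a)}$. Define

$$
\begin{gathered}
n=\frac12+\sqrt{\frac{17}{20}+\frac{18}{5k^2}},\qquad 
\vartheta_*=\frac{k^2}2+\frac{1+k^2}{2n},\\
\vartheta_r=\frac{8-4k^2-7k^4}{30k^2},\qquad 
\gamma_\ell=\varepsilon^{3/2}\sqrt{\frac k2\Big(1+\frac{2k^2}{L}\Big)} .
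\end{gathered}\tag{22}
$$

Here $n>3$ and $\vartheta_*<11/18$. At $r=1$ we have $n(n-1)=(\nu^2+2\kappa)/k^2$.

**Theorem.** *Fix $k$ and $\vartheta$. For all sufficiently small $\varepsilon$ the following hold, with a constant $C$ independent of $\varepsilon$ and $\ell$.*

*(i) For every $\ell\ge1$, every smooth finite-energy mirror-odd polar perturbation obeys*

$$
E(t)\le(1+C\sqrt\varepsilon)\,e^{2\gamma_\ell(1+C\sqrt\varepsilon)|t|}\,E(0),\qquad E=E_b+E_s .\tag{23}
$$

*(ii) Along a sequence $\varepsilon_j\to0$ there is a mirror-odd dipole mode with $\operatorname{Im}\omega/\gamma_1\to1$.*

*(iii) If $\vartheta>\vartheta_*$, all axial and mirror-even polar perturbations with $\ell\ge1$ have a conserved positive energy, up to stationary rotations.*

*(iv) If $\vartheta<\vartheta_*$, there is a mirror-even dipole mode with $\operatorname{Im}\omega\ge\varepsilon/C$.*

*(v) The radial mode has $\omega_r^2=2k\varepsilon^3\,[\vartheta-\vartheta_r+O(\varepsilon)]$.*

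*Consequently, for $\vartheta>\vartheta_*$ the supremum $\Gamma$ of the growth rates of all modes satisfies*

$$
\limsup_{\varepsilon\to0}\frac{\Gamma}{\varepsilon^{3/2}}=\max\left\{\sqrt{\frac{k(1+k^2)}2},\ \sqrt{2k\max(\vartheta_r-\vartheta,0)}\right\}.\tag{24}
$$

### D. Proof of the theorem

All error terms below are uniform in $\ell$. Write $N=\sqrt f$ and $\rho=r-1$, and let $r_0$ be the radius near $1$ at which $N=\sqrt\varepsilon$. On $a\le r\le r_0$,

$$
N=k\rho\,[1+O(\sqrt\varepsilon)],\qquad N'=k+O(\sqrt\varepsilon),\qquad A=1+O(\sqrt\varepsilon),\qquad B=O(\varepsilon).\tag{25}
$$

At the shell, up to factors $1+O(\varepsilon)$,

$$
\begin{gathered}
\rho_a=\frac\varepsilon k,\qquad af'=D=2k\varepsilon,\qquad h=L,\qquad b=L+2k^2,\\
\mathcal M=\frac{L}{b\,\varepsilon^2},\qquad \Omega^2=\frac{k\varepsilon L}2 .
\end{gathered}\tag{26}
$$

On $1\le r\le r_c$, Eq. (10) shows that $\mathcal U$ is uniformly comparable to $w^2+L\beta^2$. Also $|\partial_r\mathcal U|\le C\,\mathcal U$, where the derivative acts on the coefficients at fixed $u$.

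**Part (v).** Eq. (4) can be written as

$$\omega_r^2=N^3\left[N''+(1+2\vartheta)(aN'-N)/a^2\right].$$

Differentiating $\nu^2=2-2f+r^2f''$ gives $f'''=-2\kappa\nu^2-4k^2$ at $r=1$. Hence $N''=f'''/6k=-(\kappa\nu^2+2k^2)/3k$ there. This proves (v) with $\vartheta_r=(\kappa\nu^2-k^2)/6k^2$, the value in (22).

**Part (i).** We have $dE/dt=-2q_tJ$, so we must control $J$. We use a Rellich multiplier, the usual tool for boundary traces of waves [24], with a weight adapted to the throat. Put

$$\chi=\frac\varepsilon N-\sqrt\varepsilon\quad(r\le r_0),\qquad \chi=0\quad(r\ge r_0),\qquad I=\int\chi\,u_t\cdot Gu_x\,dx .$$

Eq. (9) and integration by parts give

$$
\begin{aligned}
\frac{dI}{dt}={}&-\frac\chi2\left(u_t\cdot Gu_t+u_x\cdot Gu_x-f\,\mathcal U\right)\Big|_{r=a}\\
&+\frac12\int\Big[-\chi_x\left(u_t\cdot Gu_t+u_x\cdot Gu_x\right)+(\chi f)_x\,\mathcal U\Big]dx\\
&+\frac12\int\chi f\Big[u_x\cdot G'u_x-u_t\cdot G'u_t+f\,\partial_r\mathcal U\Big]dx .
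\end{aligned}
$$

On the support of $\chi$,

$$-\chi_x=\varepsilon N',\qquad (\chi f)_x\le\varepsilon N'f,\qquad \chi f\le\varepsilon^{3/2}.$$

At the shell, $J^2\le u_x\cdot Gu_x$ by Cauchy–Schwarz, and $f\,\mathcal U\le C\varepsilon^2Lq^2$. Therefore

$$
\frac{dI}{dt}\le-\frac{1-\sqrt\varepsilon}2J^2+C\varepsilon^2Lq^2+k\varepsilon(1+C\sqrt\varepsilon)E_b .\tag{27}
$$

Next, for $P=\mathcal Mqq_t$, Eq. (13) gives the virial identity

$$
\mathcal Mq_t^2=E_s+\frac12\Big(\frac{dP}{dt}+qJ\Big).\tag{28}
$$

Choose

$$\gamma=\sqrt{\frac{k\varepsilon}{2\mathcal M}}=\gamma_\ell\,[1+O(\varepsilon)],\qquad \delta=\frac{2\gamma}{k\varepsilon}=\frac1{\gamma\mathcal M},\qquad \chi_*=1-2\sqrt\varepsilon,$$

and define $\mathcal E=E+\delta I-\gamma P/\chi_*$. The parameter $\delta$ is of order $\sqrt\varepsilon$. Since $|I|\le E_b$ and $|P|\le E_s/\Omega$, we have $\mathcal E=E\,[1+O(\sqrt\varepsilon)]$.

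Completing a square gives

$$-2q_tJ-\tfrac12\delta\chi_*J^2\le\frac{2\gamma}{\chi_*}\mathcal Mq_t^2 .$$

Together with (27) and (28), this yields

$$
\frac{d\mathcal E}{dt}\le\frac{2\gamma}{\chi_*}E_s+2\gamma(1+C\sqrt\varepsilon)E_b+\left[\frac{\gamma}{\chi_*}qJ-\frac{\delta\sqrt\varepsilon}2J^2+C\delta\varepsilon^2Lq^2\right].
$$

Maximizing over $J$ bounds the bracket by $C\varepsilon^2Lq^2$. By (26), $Lq^2\le C\varepsilon E_s$, so the bracket is at most $C\varepsilon^3E_s$. Hence $d\mathcal E/dt\le2\gamma_\ell(1+C\sqrt\varepsilon)\,\mathcal E$. Gronwall's inequality and time reversal give (23).

**Parts (iii) and (iv).** The axial sector was treated in section (II). For the polar sector we estimate $Z_\ell$. Set $n_1=n$. For $\ell\ge2$, let $n_\ell>2$ solve $n_\ell(n_\ell-1)=b/k^2$, with $b$ evaluated at $r=1$.

By Cauchy–Schwarz,

$$u'\cdot Gu'\ge\frac{r^2}b\left(w'+(\nu^2)'\beta\right)^2 .$$

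On $[a,r_0]$ we have $f\le\varepsilon$, and so

$$f\left(w'+(\nu^2)'\beta\right)^2\ge(1-\sqrt\varepsilon)fw'^2-C\sqrt\varepsilon\,\beta^2 .$$

The last term is absorbed by the term $\kappa L\nu^2\beta^2$ of $\mathcal U$. For $\ell=1$ we retain the rest of that term, using $w=-\nu^2\beta$. Dropping the region $r>r_0$ and using (25), we find

$$
Z_\ell\ge(1-C\sqrt\varepsilon)\frac{k^2}b\inf_{w(\rho_a)=1}\int_{\rho_a}^{\rho_0}\left[\rho^2w'^2+n_\ell(n_\ell-1)w^2\right]d\rho .
$$

The minimizer is the combination of $\rho^{-n_\ell}$ and $\rho^{n_\ell-1}$ with $w'(\rho_0)=0$. The minimum equals

$$n_\ell\rho_a\,\frac{1-\tau}{1+n_\ell\tau/(n_\ell-1)},\qquad \tau=\Big(\frac{\rho_a}{\rho_0}\Big)^{2n_\ell-1}=O(\varepsilon^{3/2}).$$

Thus $Z_\ell\ge(1-C\sqrt\varepsilon)\,k\varepsilon n_\ell/b$. For $\ell=1$, the trial function $\beta\propto\max(\rho^{-n}-\rho_0^{-n},0)$ attains this value to leading order. Substituting in (18) gives

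$$
\vartheta_\ell\le(1+C\sqrt\varepsilon)\Big(\frac{k^2}L+\frac b{2Ln_\ell}\Big),\qquad \lim_{\varepsilon\to0}\vartheta_1=\vartheta_* .\tag{29}
$$

For $\ell\ge2$ we have $b/n_\ell=k^2(n_\ell-1)<k\sqrt b$. Also $kn\le\sqrt6$, by (22). Therefore

$$
\frac{k^2}L+\frac b{2Ln_\ell}<\frac{k^2}6+\frac{k\sqrt{6+2k^2}}{12}<\frac{k^2}2+\frac{k(1+k^2)}{2\sqrt6}\le\vartheta_* .
$$

So $\sup_\ell\vartheta_\ell\to\vartheta_*$, and Proposition 1 proves (iii).

For (iv), take the same trial function with $w(a)=1$, and let $\Sigma(a)=-2kn/(\nu^2\varepsilon)$. Since $Q=\varepsilon^2(2\vartheta-k^2)+O(\varepsilon^3)$, twice the potential part of (17) is

$$\frac{4kn^2}{\nu^4}(\vartheta-\vartheta_*)\,\varepsilon+o(\varepsilon).$$

The squared Hilbert norm of this pair is $O(1/\varepsilon)$. For $\vartheta<\vartheta_*$, the variational principle gives an eigenvalue $\omega^2\le-\varepsilon^2/C^2$.

**Part (ii).** Put $x=0$ at a fixed radius. The shell then lies at $x=-\Delta$, with $\Delta\sim1/k\varepsilon$. Eq. (19) does not depend on $\varepsilon$, and $V\sim n(n-1)/x^2$ as $x\to-\infty$. By (26),

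$$
\Omega\sim\sqrt{k\varepsilon},\qquad \Omega\Delta\to\infty,\qquad 2\mathcal M\Delta\gamma_1^2\to1 .\tag{30}
$$

As $z\to0$, the Cauchy data of $\Phi_z$ at $x=0$ tend to those of the static solution $\Phi_0$. The function $\Phi_0/\nu r$ is positive and decreasing, because $\mathcal U>0$. The static equation has a regular singular point at $r=1$ with exponents $-n$ and $n-1$. It follows that $\Phi_0\sim c_0|x|^n$ as $x\to-\infty$, with $c_0>0$.

*Behavior in the throat.* Let $y$ solve (19) with $|z-\Omega^2|=O(\varepsilon^2)$, and let its Cauchy data at $0$ tend to those of $\Phi_0$. With $\xi=-\Omega x$, we claim that

$$
c_0^{-1}\Omega^ny=j(\xi)+o(1)\quad\text{uniformly on }-\Delta\le x\le0,\tag{31}
$$

and likewise for the $\xi$-derivative on $\xi\ge1$. Here $j$ is the multiple of $\sqrt\xi\,J_{n-1/2}(\xi)$ that behaves as $\xi^n$ at $0$. At large $\xi$ it equals $j_\infty\cos(\xi-n\pi/2)+O(1/\xi)$, with $j_\infty>0$.

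To prove (31), note that $\phi=y/\Phi_0$ satisfies

$$
\phi(x)=\phi(0)-\Phi_0(0)^2\phi_x(0)\int_x^0\frac{dx_1}{\Phi_0^2}-z\int_x^0\!dx_1\int_{x_1}^0\!dx_2\,\frac{\Phi_0(x_2)^2}{\Phi_0(x_1)^2}\,\phi(x_2).
$$

The sum of the first two terms tends to $1$ uniformly. The kernel is bounded and, after rescaling, tends to $(\xi_2/\xi_1)^{2n}$. Gronwall's inequality and dominated convergence give $\phi\to\xi^{-n}j$ uniformly on any fixed interval $\xi\le\Xi$. The derivatives converge on $[1,\Xi]$ by the differential equation.

On $\Xi\le\xi\le\Omega\Delta$ we have

$$y_{\xi\xi}+y=\left(V/\Omega^2+1-z/\Omega^2\right)y .$$

The coefficient on the right has $L^1$ norm $O(1/\Xi)+O(\sqrt\varepsilon)$. Both $c_0^{-1}\Omega^ny$ and $j$ therefore stay this close to the free solutions with the same data at $\Xi$. Letting $\Xi\to\infty$ proves (31).

*Choice of the sequence.* Let $v$ be the real solution at $z=\Omega^2$ with the Cauchy data of $\Phi_0$ at $0$. Divide both $v$ and $\Phi_z$ by $c_0j_\infty\Omega^{-n}$. Then $v(-\Delta)=\cos(\Omega\Delta-n\pi/2)+o(1)$ is continuous in $\varepsilon$ and changes sign infinitely often. Choose $\varepsilon_j\to0$ at which $v(-\Delta)=0$.

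*The growing mode.* Put $z=\Omega^2+2\Omega\gamma_1s$ with $|s-i|\le\frac12$. Green's identity gives

$$
(\Phi_zv_x)(-\Delta)=\left(\Phi_zv_x-v\,\partial_x\Phi_z\right)(0)-(z-\Omega^2)\int_{-\Delta}^0\Phi_zv\,dx .
$$

The first term on the right is $o(\Omega^{2n})=o(\varepsilon^3)$. By (31), the integral is $\frac12\Delta\,[1+o(1)]$, so the second term is of order $\varepsilon$ and dominates. Eq. (31) also gives $(v_x\,\partial_x\Phi_z)(-\Delta)=\Omega^2[1+o(1)]$. Hence, uniformly in $s$,

$$
\frac{\partial_x\Phi_z}{\Phi_z}(-\Delta)=-\frac{\Omega}{\gamma_1\Delta\,s}\,[1+o(1)] .
$$

Since $(\nu r)_x=O(\varepsilon^2)$ at the shell, Eqs. (20) and (30) reduce to $s+1/s=o(1)$. By Hurwitz's theorem there is a root $s\to i$. Its frequency is $\omega=\Omega+i\gamma_1+o(\gamma_1)$, which proves (ii).

Finally, $\gamma_\ell\le\gamma_1$ for all $\ell\geq1$, so parts (i), (ii), (iii) and (v) give (24). ∎

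## IV. Discussion

We have extended the radial analysis of BdS thin-shell wormholes to every linear perturbation. None of these wormholes is strictly stable, but their lifetime can be made arbitrarily long.

Light takes a time $T\simeq2r_h/k\varepsilon$ to travel from a fixed radius on one side to the same radius on the other. For $\vartheta>\max(\vartheta_*,\vartheta_r)$, one e-folding of any perturbation therefore takes at least

$$
\frac1{\gamma_1T}\simeq\sqrt{\frac{k}{2(1+k^2)\,\varepsilon}}
$$

crossing times, to leading order. In the proper time of the shell the lifetime is at least of order $r_h/\sqrt\varepsilon$. For $\vartheta<\vartheta_*$, a mode grows within a bounded number of crossings, whether or not the throat is radially stable.

As $\Lambda\to0$ the two thresholds tend to $\vartheta_r=1/9$ and $\vartheta_*=11/18$. The dipole thus sets the stronger condition, and subluminal sound can meet it. For the value $\Lambda M^2=0.01$ used in Ref. [17], Eqs. (21) and (22) give

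$$\mu\approx0.77M,\qquad \vartheta_r\approx0.12,\qquad \vartheta_*\approx0.60,\qquad \gamma_1\approx0.82\,\varepsilon^{3/2}/r_h .$$

The degeneracy of the horizon matters. If the throat approaches a nondegenerate horizon at fixed $\vartheta$, Eq. (4) gives $\omega_r^2\to-f'(r_h)^2/4$, and the radial growth rate tends to the surface gravity. Exact tuning is not needed, however. Changing $M$, $\mu$ and $\Lambda$ by $O(\varepsilon^4)$ leaves the estimates used in parts (i) and (iii)–(v) unchanged, so long-lived wormholes fill an open set of parameters.

Our results are linear, and they bound the energies defined above. Sharpness of the nonradial rate is proved along a sequence of resonant radii; between them the lifetime may be longer. The shell remains exotic, with $\sigma<0$ and a pressure that grows as $1/\varepsilon$. Whether the long lifetime persists under nonlinear evolution is open.
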